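# Scalable Online Scheduling in Store-and-Forward Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study online jobs that must travel through a network on their way to a machine, with the goal of minimizing total weighted flow time. For trees with identical routers and unrelated machines, Im and Moseley (SPAA 2015) gave a $(2+\epsilon)$-speed $O(1/\epsilon^7)$-competitive algorithm for unweighted jobs. Whether speed $1+\epsilon$ suffices was left open. We show that it does: our algorithm is $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive, allows weights, and has no dependence on the depth of the tree.

We then turn to arbitrary networks. For routes of at most $k$ operations and any fixed $k$, the optimal competitive ratio with speed $1+\epsilon$ is $\Theta(1/\epsilon^k)$. The dependence on route length disappears when identical packets share a destination. There, a factor $1+\epsilon$ of extra capacity gives ratio $1+1/\epsilon$, which is optimal up to a constant.

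## 1 Introduction

A job in a computing cluster competes for more than a processor. Its data must first cross a network, and an idle machine is of little use if the way to it is congested. The scheduler must therefore choose machines and routes together, without knowing which jobs will come next.

The standard objective is total weighted flow time, where a job's flow time is the time from its arrival to its completion. Strong lower bounds hold even in simple settings, so the online algorithm is commonly given extra speed [KP00]. An algorithm is *scalable* if speed $1+\epsilon$ makes it $O_\epsilon(1)$-competitive for every $\epsilon>0$. Without a network, scalable algorithms exist even for unrelated machines [CGKM09, AGK12].

Networks are less well understood. In the model of Im and Moseley [IM15], jobs arrive at the root of a tree and are forwarded through identical routers to machines at the leaves. They obtained a scalable algorithm for identical machines, but needed speed $2+\epsilon$ for unrelated ones. In this paper we close this gap, and then determine what happens when the tree and the common origin are given up.

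**Roadmap.** The rest of this section describes our results and methods informally. Section 2 defines the models. Section 3 states the algorithms and theorems, and Section 4 proves them. Other related work is discussed in Section 5.

### 1.1 Informal Description of Our Results and Contributions

1. **Trees with Unrelated Machines Are Scalable.** We give a deterministic $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive algorithm for weighted jobs in the model of [IM15]. It assigns each job to a machine on arrival.

2. **Each Hop Costs a Factor $1/\epsilon$ in General Networks.** Let each job choose from its own set of routes, each with at most $k$ operations of arbitrary sizes. We give an algorithm with ratio $k(5/\epsilon)^k$ and a lower bound of $\frac1{40}(320k\epsilon)^{-k}$ for randomized algorithms. Choosing $k=\Theta(1/\epsilon)$ makes the lower bound $2^{\Omega(1/\epsilon)}$. Thus our guarantee for trees cannot extend to all networks.

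3. **A Common Destination Makes Hops Free.** Let identical packets arrive anywhere in a directed graph with capacities and transit times, all bound for one sink. Re-solving the offline problem at each step is $(1+1/\epsilon)$-competitive with a factor $1+\epsilon$ of extra capacity. Transit times are not shortened.

| Problem | Previous results | Our results |
|---|---|---|
| Trees, unrelated machines | speed $2+\epsilon$, ratio $O(1/\epsilon^7)$, unweighted [IM15] | speed $1+\epsilon$, ratio $O(1/\epsilon^2)$, weighted |
| Routes of $k$ operations | scalable for $k=1$ [AGK12] and two-stage flow shops [MDKS11] | speed $1+\epsilon$, ratio $\Theta(1/\epsilon^k)$ for fixed $k$ |
| Single sink, any graph | none that we know of | capacity $1+\epsilon$, ratio $\Theta(1/\epsilon)$ |

*Table 1: Guarantees for total flow time.*

### 1.2 Overview of Our Approach

A choice of machine in a tree commits a job to two contested resources: the first router on the path and the machine itself. We simulate a *shadow schedule* in which the job joins both queues on arrival. Each queue has a *residual optimum*, the cost of clearing it if nothing else arrives. We choose the route that increases the sum of these optima the least, after adding a fee for its length. Since a sum of supermodular functions is supermodular, one potential function handles all queues together at speed $1+\epsilon$.

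The shadow schedule ignores the order of operations, so it must be converted into a real one. On routers, we meter jobs into the network so that no size class arrives in a large burst. A job then loses only $O(1/\epsilon)$ times its own size per hop. On machines, we replay the shadow schedule at the cost of one more factor $1/\epsilon$.

In a general network we replay at every hop after the first, and this is unavoidable. A backlog behind a saturated node drains at rate $\epsilon$. By merging about $1/\epsilon$ such backlogs, an adversary builds one that is $1/\epsilon$ times larger at the next node.

With a single sink, the residual optimum of the whole network is a min-cost flow, so no conversion is needed. Its marginal costs rise only, and they define tolls on the arcs. A time-shifting argument shows that the tolls in one step total at most the number of packets alive.

### 1.3 Applications

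**Job Shops and Flow Shops.** Our second result covers preemptive job shops with $k$ operations per job. It also covers $k$-stage flow shops with unrelated machines in each stage, even if only certain combinations of machines are allowed.

**Load Balancing over a Network.** Suppose unit jobs arrive at processors and may be moved over links with limited bandwidth and arbitrary latency. A processor that serves $c$ jobs per step is an arc of capacity $c$ into a sink, so our third result applies.

### 1.4 Comparison with the Previous Work

The closest work is [IM15]. We retain two of its ideas: the first router is the main bottleneck of a path, and priority by size keeps the later routers moving. Our dispatch rule and its analysis differ, and metering is what allows weights.

Dispatching by marginal cost comes from [CGKM09, AGK12]. We use the potential function of Chadha et al. [CGKM09] in the form given by Chen, Im and Petety [CIP25], who identified supermodularity of the residual optimum as the property it needs. Our single-sink algorithm is their gradient descent rule, applied to a system in which work moves between locations.

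Simulating stages separately and prioritizing by simulated flow time is due to Moseley et al. [MDKS11]. They treat two stages whose machines are chosen independently. In a network the choices are coupled.

The first level of our lower bound is the three-machine example of Garg and Kumar [GK07]. The single-sink proof is a dual fitting in the style of [AGK12]. Monotone residual distances were used for static online flows in [GKS14, KLS23].

### 1.5 Future Work

- For trees, the ratio lies between $\Omega(1/\epsilon)$ and $O(1/\epsilon^2)$. The lower bound is our case $k=1$ with a negligibly loaded router placed in front. Which is right?
- Our bounds for general routes match only for fixed $k$. What is the dependence on $k$ for fixed $\epsilon$?
- Our single-sink result needs identical packets. Does it extend to weights or sizes?

## 2 Preliminaries

### 2.1 Problem Definition

**Route Scheduling.** There is a set of nodes, each of which does one unit of work per unit of time. Preemption and time sharing are allowed. Job $j$ arrives at time $r_j$ with a weight $w_j>0$ and a finite nonempty set of *routes*, all revealed on arrival. A route is a sequence of *operations*, each specifying a node and a positive size. An operation inherits the weight and arrival time of its job.

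The job must follow one route, and an operation cannot start before its predecessor completes. If the last one completes at time $C_j$, the job costs $w_j(C_j-r_j)$. We write $\mathrm{OPT}$ for the minimum total cost at speed 1. An instance is *$k$-hop* if every route has at most $k$ operations.

**Tree Instances [IM15].** We are given a rooted tree whose root does no work. The leaves are machines and the other nodes are routers. The route of job $j$ to machine $v$ consists of the $h_v\ge1$ routers on the path to $v$, with size $p_j$ on each, followed by $v$ with size $p_{jv}$. Some machines may be forbidden for $j$. The first router on the path is the *gateway* of $v$.

**Single-Sink Routing.** We are given a digraph in which every node can reach a sink $z$, and $z$ has no outgoing arcs. Arc $e$ has a positive integer capacity $c_e$ and a positive integer transit time $\tau_e$. At each integer time $t$, at most $c_e$ packets may enter $e$, and they reach its head at time $t+\tau_e$. Packets may wait at nodes.

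Packet $j$ arrives at node $v_j\ne z$ at integer time $r_j$. It costs $C_j-r_j$ if it reaches $z$ at time $C_j$. The adversary has capacities $c_e/(1+\epsilon)$ and the same transit times. It may split a packet, in which case it pays the average cost of the pieces. We write $\mathrm{OPT}_\epsilon$ for its minimum cost.

### 2.2 The Residual Optimum on One Node

Let $X$ be a set of operations on one node, with weights $w_o$ and remaining sizes $q_o$. *Smith's rule* runs an operation maximizing $w_o/q_o$. It minimizes total weighted completion time [Smi56], and the minimum is

$$f(X)=\sum_{o\in X}w_oq_o+\sum_{\{o,o'\}\subseteq X}\min\{w_oq_{o'},\,w_{o'}q_o\}.$$

Let $w(X)$ denote the total weight of $X$.

**Lemma 2.1.**

1. For disjoint sets $X,Y,S,S'$,
$$f(X\cup Y\cup S\cup S')-f(X\cup Y)\ge [f(X\cup S)-f(X)]+[f(X\cup S')-f(X)].$$
2. Processing $X$ at total rate $s$ decreases $f(X)$ at rate at most $s\,w(X)$, with equality under Smith's rule. Completions cause no jump in $f$.
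3. Under Smith's rule, if $o'$ starts while $o$ is started and unfinished, then $o$ does not run again until $o'$ completes.

*Proof.* All terms of $f$ are nonnegative, and each term on the right of (1) also appears on the left.

Lowering $q_o$ by $\gamma$ lowers $w_oq_o$ by $w_o\gamma$. It lowers the term of $\{o,o'\}$ by at most $w_{o'}\gamma$, with equality if $w_o/q_o\ge w_{o'}/q_{o'}$. All terms involving $o$ vanish with $q_o$. This gives (2).

For (3), the ratio of a running operation strictly increases, while that of a waiting operation is constant. ∎

## 3 Formal Description of Our Results

For the algorithms of Sections 3.1–3.3, let $0<\epsilon\le1$, $\delta=\epsilon/2$ and $s=1+\delta$. Real nodes have speed $s+\delta=1+\epsilon$.

### 3.1 Dispatching and Replaying

**The Shadow Schedule.** We simulate a *shadow* of each node, which runs Smith's rule at speed $s$. Each job has a set of *options*. An option $R$ is a set of operations together with a fee $c(R)\ge0$. All operations of the chosen option join their shadows when the job arrives, and their order is ignored.

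Let $A_u$ be the set of unfinished operations on the shadow of $u$. Let $\Delta(R)$ be the increase in $\sum_u f(A_u)$ caused by adding $R$. An arriving job $j$ takes the option $R_j$ that minimizes $\Delta(R)+c(R)$. Simultaneous arrivals are handled one at a time.

We write $T_o$ for the shadow completion time of operation $o$. The total shadow cost is $\mathcal A=\sum_o w_o(T_o-r_o)$.

**Replay.** A real node may *replay* a set $J$ of its operations as follows. An operation $o\in J$ becomes *eligible* at the first time $E_o\ge T_o$ at which it is present at the real node. Its *age* is the fixed number $G_o=E_o-r_o$. The node spends all speed not otherwise in use on an eligible unfinished operation of smallest age.

### 3.2 Trees

Job $j$ has one option for each permitted machine $v$. It consists of the operation on the gateway of $v$ and the operation on $v$, with fee $w_jh_vp_j$. Job $j$ is in *class* $i$ if $2^{i-1}<p_j\le2^i$. The real schedule has three rules.

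- **Launching.** Each gateway keeps a *credit* for each class. The credit starts at zero and grows at the rate at which the gateway's shadow works on that class. Suppose the shadow is running an unlaunched job $j$, where we include the endpoints of its running intervals. As soon as the credit of its class is at least $p_j$, we subtract $p_j$ and *launch* $j$, that is, hand it to the real gateway.
- **Forwarding.** Each router serves the lowest class present. Within a class it serves jobs in order of arrival at that router, with ties broken in a fixed order.
- **Processing.** Each machine replays all of its operations.

**Theorem 3.1 (Trees Are Scalable).** *On tree instances, this algorithm is $(1+\epsilon)$-speed $(384/\epsilon^2)$-competitive for total weighted flow time.*

### 3.3 General Networks

The options of a job are now its routes, with no fees. Each real node processes the operations that come first on their routes exactly as its shadow does. It replays all its other operations.

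**Theorem 3.2 (Upper Bound for $k$ Hops).** *On $k$-hop instances, this algorithm is $(1+\epsilon)$-speed $k(5/\epsilon)^k$-competitive for total weighted flow time.*

**Theorem 3.3 (Lower Bound for $k$ Hops).** *Let $k\ge1$ and $0<\epsilon\le1/(320k)$. Every randomized online algorithm with speed $1+\epsilon$ has competitive ratio at least $\frac1{40}\lfloor 1/(160k\epsilon)\rfloor^k$ on $k$-hop instances. This holds against an oblivious adversary, with unit weights, and with all operations of a job having the same size.*

### 3.4 A Single Sink

The *time-expanded network* has a vertex $(v,t)$ for each node $v$ and integer time $t$. For each arc $e=(u,v)$, it has *moving arcs* $(u,t)\to(v,t+\tau_e)$ of capacity $c_e$. For each $v\ne z$, it has *waiting arcs* $(v,t)\to(v,t+1)$ of infinite capacity. A unit of flow ending at $(z,t)$ costs $t$.

A *state* $X$ is a finite multiset of vertices. Let $g(X)$ be the minimum cost of sending one unit from each element of $X$ to the sink. The state $X_t$ has one element for each packet that has arrived by time $t$:

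- a packet waiting at $v$ is at $(v,t)$;
- a packet in transit is at the vertex where it will emerge;
- a delivered packet is at $(z,C_j)$.

At each time $t$, *gradient descent* (GD) computes an integral optimal flow for $X_t$ and executes the arcs that leave at time $t$.

**Theorem 3.4 (A Single Sink Is Scalable).** *For every $\epsilon>0$, the total flow time of GD is at most $(1+1/\epsilon)\,\mathrm{OPT}_\epsilon$. Every randomized online algorithm has ratio $\Omega(1/\epsilon)$.*

## 4 Proofs of Main Theorems

### 4.1 Dispatching and Replaying

We first compare the shadow schedule with an arbitrary schedule that also ignores the order of operations.

**Lemma 4.1.** *Choose any options $R_j^*$, and schedule their operations at speed 1, each no earlier than the arrival of its job. Let $\mathcal O$ be the total weighted flow time of these operations. Then*
$$\delta\mathcal A+\sum_j c(R_j)\le(2+\delta)\,\mathcal O+\sum_j c(R_j^*).$$

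*Proof.* Let $O_u$ be the set of unfinished operations on $u$ in the comparison schedule. We regard them as distinct from those in $A_u$. Following [CGKM09, CIP25], define
$$\Phi=\sum_u\big(2f(A_u)-f(A_u\cup O_u)\big).$$

*Boundary conditions.* We have $\Phi=0$ before the first arrival and after the last completion.

*Discrete changes.* Completions do not change $\Phi$. When $j$ arrives, $\sum_u f(A_u)$ grows by $\Delta(R_j)$. By Lemma 2.1(1), $\sum_u f(A_u\cup O_u)$ grows by at least $\Delta(R_j)+\Delta(R_j^*)$. By the choice of $R_j$, the change in $\Phi$ is therefore at most
$$\Delta(R_j)-\Delta(R_j^*)\le c(R_j^*)-c(R_j).$$

*Continuous changes.* Let $W_A=\sum_u w(A_u)$ and $W_O=\sum_u w(O_u)$. The set $A_u\cup O_u$ is processed at total rate at most $s+1$. By Lemma 2.1(2),
$$\frac{d\Phi}{dt}\le-2sW_A+(s+1)(W_A+W_O)=-\delta W_A+(2+\delta)W_O.$$

Since $\int W_A\,dt=\mathcal A$ and $\int W_O\,dt=\mathcal O$, adding up all changes proves the lemma. ∎

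The next lemma shows that replay multiplies the age of an operation by $O(1/\delta)$.

**Lemma 4.2.** *Suppose a node replays $J$, and its shadow works on $J$ at rate $\rho(t)$. Suppose the speed available for replay is at least $\rho(t)+\delta$ at all times. Then every $o\in J$ completes by time $r_o+(2+1/\delta)G_o$.*

*Proof.* Let $C$ be the completion time of $o$. Let $a\le E_o$ be the earliest time such that, throughout $[a,C)$, some eligible unfinished operation has age at most $G_o$.

Every operation replayed during $[a,C)$ has age at most $G_o$. By the choice of $a$, it became eligible in $[a,C)$. It therefore arrived no earlier than $a-G_o$, and the shadow completed it by time $C$. Comparing the work done with the total size of these operations gives
$$\delta(C-a)+\int_a^C\rho\,dt\;\le\;\int_{a-G_o}^C\rho\,dt\;\le\; sG_o+\int_a^C\rho\,dt.$$
Hence $C\le E_o+sG_o/\delta=r_o+(2+1/\delta)G_o$. ∎

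### 4.2 Proof of Theorem 3.1

Fix a job $j$, and let $h_j$ be the number of routers on its chosen route. We use four times:

- $T_j$ and $T'_j$ are its shadow completion times on the gateway and on the machine;
- $L_j$ is its launch time;
- $D_j$ is the time it reaches the real machine.

We first show that launching is never late and never bursty.

**Lemma 4.3.** *Every job satisfies $r_j\le L_j\le T_j$. For any $i$ and any $a\le b$, the jobs of class at most $i$ launched at one gateway during $[a,b]$ have total size at most $s(b-a)+2^{i+1}$.*

*Proof.* Credits are nonnegative by the launching rule. We prove $L_j\le T_j$ by induction on the order of shadow completions.

Let $\beta$ be the credit of $j$'s class when the shadow first starts $j$. By Lemma 2.1(3), any job run during an interruption of $j$ starts and completes within that interruption. By induction such a job is launched, so it has no net effect on any credit.

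Thus, whenever $j$ runs, the credit equals $\beta$ plus the work done on $j$, minus $p_j$ if $j$ has been launched. Since $\beta\ge0$, job $j$ is launched by time $T_j$.

This formula also shows that the credit is at most $\max\{\beta,p_j\}$ while $j$ runs. A credit grows only while a job of its class runs. Hence the credit of class $i'$ never exceeds $2^{i'}$.

The size of class $i'$ launched during $[a,b]$ is therefore at most $2^{i'}$ plus the shadow's work on that class during $[a,b]$. Summing over $i'\le i$ proves the second claim. ∎

**Lemma 4.4.** *Every job satisfies $D_j-L_j\le 8h_jp_j/\delta$.*

*Proof.* Let $j$ have class $i$ and routers $u_1,\dots,u_h$. Call a job *small* if its class is at most $i$. A job is *pending* at a router from its arrival there until its completion there.

We trace busy periods backwards. Set $a_{h+1}=D_j$. For $\ell=h,\dots,1$, let $a_\ell\le a_{\ell+1}$ be the earliest time such that some small job is pending at $u_\ell$ at every moment of $[a_\ell,a_{\ell+1})$. We call this possibly empty interval *segment $\ell$*. During it, $u_\ell$ works only on small jobs. The total work of these routers in their respective segments is $(s+\delta)(D_j-a_1)$.

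Say that a small job is *ahead at $u_\ell$* if it reaches $u_\ell$ strictly before $a_\ell$. By the minimality of $a_\ell$, it also completes there strictly before $a_\ell$. It thus receives no work in segment $\ell$, and it is ahead at $u_{\ell+1}$ if it goes there.

In a tree, every job at $u_\ell$ has come through $u_1,\dots,u_{\ell-1}$. So every job receiving work in a segment was launched at $u_1$ during $[a_1,D_j]$. Also, $j$ is not ahead at $u_h$, so it is not ahead at $u_1$. Hence $a_1\le L_j$.

Jobs receiving work in segment $\ell$ are of two kinds.

- *Jobs that complete at $u_\ell$ strictly before $a_{\ell+1}$.* Such a job either leaves the path or is ahead from then on. It is therefore of this kind in at most one segment. By Lemma 4.3, all work of this kind totals at most $s(D_j-a_1)+2^{i+1}$.
- *All other jobs.* Each class is served in order of arrival, so there is at most one such job per class. They account for at most $2^{i+1}$ work in each segment.

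It follows that
$$(s+\delta)(D_j-a_1)\le s(D_j-a_1)+(h+1)2^{i+1}.$$
Since $2^{i+1}<4p_j$ and $h+1\le2h$, the lemma follows. ∎

We now put the pieces together. Apply Lemma 4.1 to the optimal schedule, restricted to gateways and machines. Each job has two operations there, so $\mathcal O\le2\,\mathrm{OPT}$. A job sent to $v$ has flow time at least $h_vp_j$, so the optimal fees total at most $\mathrm{OPT}$. As $\delta\le1/2$,
$$\delta\mathcal A+\sum_j w_jh_jp_j\le6\,\mathrm{OPT}.$$

Job $j$ becomes eligible on its machine at time $\max\{D_j,T'_j\}$. Lemma 4.2 applies because the machine has speed $s+\delta$. Together with Lemmas 4.3 and 4.4, it gives
$$C_j-r_j\le\frac2\delta\Big((T_j-r_j)+(T'_j-r_j)+\frac{8h_jp_j}{\delta}\Big).$$
Multiplying by $w_j$ and summing,
$$\sum_j w_j(C_j-r_j)\le\frac{16}{\delta^2}\Big(\delta\mathcal A+\sum_j w_jh_jp_j\Big)\le\frac{384}{\epsilon^2}\,\mathrm{OPT}.\qquad∎$$

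### 4.3 Proof of Theorem 3.2

If a shadow works on non-first operations at rate $\rho(t)$, it works on first operations at rate at most $s-\rho(t)$. The real node therefore has speed at least $\rho(t)+\delta$ left for replay, and Lemma 4.2 applies.

Fix a job $j$. Let $r_j+S_i$ and $r_j+F_i$ be the shadow and real completion times of its $i$-th operation. Then $F_1=S_1$. For $i\ge2$, the operation has age $\max\{F_{i-1},S_i\}$, so
$$F_i\le(2+1/\delta)\max\{F_{i-1},S_i\}.$$
By induction, $C_j-r_j\le(2+1/\delta)^{k-1}\sum_iS_i$. The total cost is thus at most $(2+1/\delta)^{k-1}\mathcal A$.

The optimal schedule has $\mathcal O\le k\,\mathrm{OPT}$. Lemma 4.1 then gives $\mathcal A\le(1+2/\delta)k\,\mathrm{OPT}$. Both $2+1/\delta$ and $1+2/\delta$ are at most $5/\epsilon$. ∎

### 4.4 Proof of Theorem 3.3

By Yao's principle, it suffices to give a random instance that is hard for every deterministic algorithm. Set
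$$m=\Big\lfloor\frac1{160k\epsilon}\Big\rfloor\ge2,\qquad M=32km,\qquad n_i=4Mm^{i-1},\qquad N=n_k,\qquad \eta=\frac1{8mN^2}.$$

**The Instance.** Take a complete $m$-ary tree with leaves at level 1 and root at level $k$. Each internal vertex is a node. Each leaf is a *gadget* consisting of three nodes $x_1,x_2,x_3$. Number the gadgets $q=0,1,\dots$ from left to right. The *start time* of a vertex is $4Mq$, where $q$ is the leftmost gadget in its subtree.

At its start time, each gadget releases $4M$ jobs whose operations all have size 1. Half of them may take their first operation on $x_1$ or $x_2$, and the other half on $x_2$ or $x_3$. Each job then visits the ancestors of its gadget from bottom to top. A vertex at level $i$ has $n_i$ of these *unit jobs* in its subtree.

To *block* a node during an interval, we release a job at every multiple of $\eta$ in that interval. Each such job is a single operation of size $\eta$ on that node. We block as follows.

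- For a gadget with start time $t$, an independent fair coin selects one half of its jobs. The two nodes available to that half are blocked during $[t+M,\,t+2n_2)$.
- A node at level $i\ge2$ with start time $t$ is blocked during $[t+n_i+3M,\,t+2n_{i+1})$.

A child starts no earlier than its parent, and $3M\le n_i$. Hence the blocking of a child ends no earlier than the blocking of its parent begins.

**Lemma 4.5.** *For every outcome of the coins, $\mathrm{OPT}\le8MN$.*

*Proof.* In each gadget, process the selected half on its two nodes during the first $M$ time units. Process the other half on the third node during the first $2M$ time units.

The ancestor at level $i$ then processes the jobs of gadget $q$ one at a time, in a fixed order, during
$$[\,4Mq+2M+i-2,\ 4Mq+6M+i-2\,].$$
These intervals have disjoint interiors for distinct gadgets. Since $k\le M$, every node finishes its unit jobs before it is blocked. Each unit job has flow time at most $7M$.

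Blocking jobs are run on arrival, so their total cost equals the total length of the blocked intervals. This length is at most $4mN$ on each level, and $4kmN\le MN$. ∎

**The Online Cost.** For each gadget, consider the work remaining on the first operations of the selected half when blocking begins. Let $Z\le N$ be the sum of these amounts.

When its blocking begins, a gadget has done at most $3(1+\epsilon)M$ of its $4M$ units of work. Its coin has not yet affected the input. Therefore
$$\mathbb E[Z]\ge\frac{(1-3\epsilon)M}{2}\cdot\frac{N}{4M}\ge\frac N{10}.$$

**Lemma 4.6.** *For every outcome of the coins, the online cost is at least $mN(Z-N/20)$.*

*Proof.* Suppose first that some node at some time holds at least one unit of unfinished blocking work. Its speed is at most 2, so at least $1/(2\eta)$ jobs remain there for another $1/4$ time units. The cost is then at least $1/(8\eta)=mN^2$, which suffices.

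Otherwise, a node blocked for a duration $d$ does at most $\epsilon d+1$ work on unit jobs during that interval. For a vertex $u$, let $\Lambda_u$ count the unit jobs in its subtree that have not completed their operation at $u$ when its blocking ends.

For a gadget, $\Lambda_u$ is at least its contribution to $Z$ minus $2(2\epsilon n_2+1)$. For a node $u$ at level $i\ge2$, a job counted by a child has not started on $u$ when the blocking of $u$ begins. Thus
$$\Lambda_u\ge\sum_{u'\text{ child of }u}\Lambda_{u'}-(2\epsilon n_{i+1}+1).$$
Level $i$ has $N/n_i$ vertices. Summing over all levels,
$$\Lambda_{\mathrm{root}}\ge Z-4k\epsilon mN-\frac{3N}{4M}\ge Z-\frac N{20}.$$
The jobs counted by the root arrived before time $N$ and are unfinished at time $2mN$. Each has flow time at least $mN$. ∎

The expected online cost is therefore at least $mN^2/20$. By Lemma 4.5, the competitive ratio is at least $mN/(160M)=m^k/40$. ∎

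### 4.5 Proof of Theorem 3.4

Define the *price* of a vertex $a$ in state $X$ by $\pi_X(a)=g(X+a)-g(X)$, where $X+a$ has one more copy of $a$. Clearly $\pi_X(z,t)=t$. We need two standard properties of min-cost flows.

**Lemma 4.7.** *Fix an optimal flow for $X$.*

1. *For an arc $a\to b$, we have $\pi_X(a)\le\pi_X(b)$ if it is not saturated, and $\pi_X(a)\ge\pi_X(b)$ if it carries flow.*
2. *For all vertices $a$ and $b$, we have $\pi_{X+b}(a)\ge\pi_X(a)$.*

*Proof.* Truncate the network at a time late enough not to affect the quantities involved. Join each $(z,t)$ to a new sink by an uncapacitated arc of cost $t$, and give all other arcs cost zero.

Augmenting an optimal flow along a shortest residual path preserves optimality [AMO93, Chapter 9]. So $\pi_X(a)$ is the residual distance from $a$ to the new sink. Part (1) is the triangle inequality for these distances.

Augmenting from $b$ creates only residual arcs of reduced cost zero. The old distances thus remain lower bounds on the new ones, which gives (2). ∎

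Write $\pi_t=\pi_{X_t}$, and let $\mathrm{ALG}$ be the cost of GD. The first step is to show that the price of a vertex can only rise as its time approaches.

**Lemma 4.8.** *For $t<\theta$, we have $\pi_t(v,\theta)\le\pi_{t+1}(v,\theta)$. Moreover, $\sum_jC_j\le\sum_j\pi_{r_j}(v_j,r_j)$.*

*Proof.* Let $X'$ be the state after step $t$ and before the next arrivals. Any flow for $X'$ extends to a flow for $X_t$ of the same cost, by prepending the executed step. The remainder of GD's optimal flow is a flow for $X'$. Hence $g(X')=g(X_t)$.

For $a=(v,\theta)$, the same extension gives $g(X_t+a)\le g(X'+a)$, so $\pi_t(a)\le\pi_{X'}(a)$. By Lemma 4.7(2), the arrivals at time $t+1$ can only raise this price.

We have also shown that $g$ changes only at arrivals. An undelivered packet contributes at least the current time to $g$, so all packets are eventually delivered. The final value of $g$ is $\sum_jC_j$. Adding packet $j$ raises $g$ by its price at that moment, which is at most $\pi_{r_j}(v_j,r_j)$ by Lemma 4.7(2). ∎

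For an arc $e=(u,v)$, define its *toll* at time $t$ by
$$\beta_e(t)=\max\{0,\ \pi_t(u,t)-\pi_t(v,t+\tau_e)\}.$$
Let $n(t)$ be the number of packets with $r_j\le t<C_j$, so that $\sum_tn(t)=\mathrm{ALG}$. The next lemma uses the fact that the network looks the same at every time.

**Lemma 4.9.** *For every $t$, we have $\sum_ec_e\beta_e(t)\le n(t)$.*

*Proof.* Write $\pi=\pi_t$. For $\theta\ge t$ and $e=(u,v)$, let
$$b_e(\theta)=\max\{0,\ \pi(u,\theta)-\pi(v,\theta+\tau_e)\},\qquad B_\theta=\sum_ec_eb_e(\theta).$$
We must bound $B_t$.

Decompose the optimal flow for $X_t$ into unit paths, omitting packets already at a sink vertex. There are at most $n(t)$ paths. Let path $P$ start at $a_P$ and end at $(z,C_P)$.

By Lemma 4.7(1), $\pi$ is constant across every used waiting arc. It drops by exactly $b_e(\theta)$ across every used moving arc, and every arc with $b_e(\theta)>0$ is saturated. Therefore
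$$\sum_P\big(\pi(a_P)-C_P\big)=\sum_{\theta\ge t}B_\theta,$$
and in particular this sum is finite.

Now consider the shifted prices $\pi'(v,\theta)=\pi(v,\theta+1)-1$. They satisfy $\pi'(z,\theta)=\theta$ and do not drop across waiting arcs. Across the copy of $e$ leaving at time $\theta$, they drop by at most $b_e(\theta+1)$. At most $c_e$ paths use that copy, so
$$\sum_P\big(\pi'(a_P)-C_P\big)\le\sum_{\theta\ge t+1}B_\theta.$$

Waiting arcs are never saturated, so $\pi'(a_P)\ge\pi(a_P)-1$. Subtracting the two displays shows that $B_t$ is at most the number of paths. ∎

**The Upper Bound.** Let $\phi(v,t)=\pi_t(v,t)$. By Lemmas 4.7 and 4.8, every waiting arc and every moving arc satisfy, respectively,
$$\phi(v,t)\le\pi_t(v,t+1)\le\phi(v,t+1),$$
$$\phi(u,t)\le\beta_e(t)+\pi_t(v,t+\tau_e)\le\beta_e(t)+\phi(v,t+\tau_e).$$

Follow a piece of packet $j$ in the adversary's schedule. These inequalities show that $\phi(v_j,r_j)$ is at most the delivery time of the piece plus the tolls on its path.

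Average over the pieces, sum over the packets, and subtract $\sum_jr_j$. At most $c_e/(1+\epsilon)$ flow pays the toll $\beta_e(t)$. Lemmas 4.8 and 4.9 then give
$$\mathrm{ALG}\le\mathrm{OPT}_\epsilon+\frac1{1+\epsilon}\sum_t\sum_ec_e\beta_e(t)\le\mathrm{OPT}_\epsilon+\frac{\mathrm{ALG}}{1+\epsilon}.$$
Rearranging yields $\mathrm{ALG}\le(1+1/\epsilon)\,\mathrm{OPT}_\epsilon$.

**The Lower Bound.** Assume $\epsilon\le1/8$, and let $m$ be the largest multiple of 8 not exceeding $1/\epsilon$. Three nodes $x_1,x_2,x_3$ each have an arc of capacity $m+1$ to the sink. The adversary has capacity at least $m$ on these arcs. One origin feeds $x_1,x_2$ and another feeds $x_2,x_3$, through arcs whose capacities never bind. All transit times are 1.

Release $2m^2$ packets at each origin at time 0, and select one origin at random. Starting at time $m$, release $2m$ packets per step at the selected origin for $m^2/8$ steps.

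The adversary devotes two sink arcs to the selected origin and the third to the other origin. It pays $O(m^3)$.

An online algorithm sends at most $3m(m+1)$ packets into sink arcs before time $m$. In expectation, at least $(m^2-3m)/2$ packets of the selected origin remain. This backlog falls by at most 2 in each of the next $m^2/8$ steps, so its expectation stays $\Omega(m^2)$. The expected cost is $\Omega(m^4)$, and the ratio is $\Omega(m)=\Omega(1/\epsilon)$. ∎

## 5 Other Related Work

Antoniadis et al. [ABC+14] studied packet forwarding on a line and showed that average flow time admits no constant ratio without extra speed. Boyar et al. [BFL+26] study maximum flow time in that model. Offline single-sink routing is the subject of earliest arrival flows; see [BS09].

Another line of work lets a job occupy all its resources simultaneously, with no storage between them. This includes online file transfers [GHPT03] and flow scheduling within polytope scheduling [CIP25]. In that setting, Jäger, Lindermayr and Zondervan [JLZ26] use monotone prices to serve jobs that need both a machine and single-sink bandwidth. Their algorithm does not need to know job sizes and uses speed $2(1+\epsilon)$.

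## References

- **[ABC+14]** A. Antoniadis, N. Barcelo, D. Cole, K. Fox, B. Moseley, M. Nugent, K. Pruhs. Packet forwarding algorithms in a line network. LATIN 2014.
- **[AGK12]** S. Anand, N. Garg, A. Kumar. Resource augmentation for weighted flow-time explained by dual fitting. SODA 2012.
- **[AMO93]** R. Ahuja, T. Magnanti, J. Orlin. *Network Flows.* Prentice Hall, 1993.
- **[BFL+26]** J. Boyar, L. Favrholdt, K. Larsen, K. Schewior, R. van Stee. Forwarding packets greedily on the line. arXiv:2603.06039.
- **[BS09]** N. Baumann, M. Skutella. Earliest arrival flows with multiple sources. *Mathematics of Operations Research*, 2009.
- **[CGKM09]** J. Chadha, N. Garg, A. Kumar, V. Muralidhara. A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation. STOC 2009.
- **[CIP25]** Q. Chen, S. Im, A. Petety. Online scheduling via gradient descent for weighted flow time minimization. SODA 2025.
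- **[GHPT03]** A. Goel, M. Henzinger, S. Plotkin, É. Tardos. Scheduling data transfers in a network and the set scheduling problem. *Journal of Algorithms*, 2003.
- **[GK07]** N. Garg, A. Kumar. Minimizing average flow-time: upper and lower bounds. FOCS 2007.
- **[GKS14]** A. Gupta, A. Kumar, C. Stein. Maintaining assignments online: matching, scheduling, and flows. SODA 2014.
- **[IM15]** S. Im, B. Moseley. Scheduling in bandwidth constrained tree networks. SPAA 2015.
- **[JLZ26]** S. Jäger, A. Lindermayr, B. Zondervan. Nonclairvoyant polytope scheduling via monotone prices. arXiv:2612.44681.
- **[KLS23]** R. Krishnaswamy, S. Li, V. Suriyanarayana. Online unrelated-machine load balancing and generalized flow with recourse. STOC 2023.
- **[KP00]** B. Kalyanasundaram, K. Pruhs. Speed is as powerful as clairvoyance. *Journal of the ACM*, 2000.
- **[MDKS11]** B. Moseley, A. Dasgupta, R. Kumar, T. Sarlós. On scheduling in map-reduce and flow-shops. SPAA 2011.
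- **[Smi56]** W. Smith. Various optimizers for single-stage production. *Naval Research Logistics Quarterly*, 1956.
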